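# Acyclic chromatic numbers of graphs with a forbidden subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *acyclic chromatic number* of a graph is the least number of colors in a proper vertex-coloring with no 2-colored cycle. In 1991, Alon, McDiarmid, and Reed showed that its maximum over graphs of maximum degree $\Delta$ lies between $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $O(\Delta^{4/3})$. We close this gap for graphs with a forbidden subgraph: for every non-bipartite graph $F$, the maximum over $F$-free graphs is $\Theta(\Delta^{4/3}/(\log\Delta)^{1/3})$. We prove the same upper bound for graphs with few triangles and for graphs with few induced copies of a fixed $K_{2,\dots,2}$.

## 1 Introduction

A proper vertex-coloring of a graph $G$ is *acyclic* if every cycle receives at least three colors. The least number of colors in such a coloring is the *acyclic chromatic number* $\chi_a(G)$, introduced by Grünbaum [11]. Erdős conjectured that $\chi_a(G)=o(\Delta^2)$ for graphs of maximum degree $\Delta$. Alon, McDiarmid, and Reed [2] confirmed this by proving
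$$\Omega\left(\frac{\Delta^{4/3}}{(\log \Delta)^{1/3}}\right)\le \max_{\Delta(G)\le\Delta}\chi_a(G)\le O(\Delta^{4/3}).$$
The constant in the upper bound has since been lowered several times, see e.g. [10, 17, 19, 21].

For ordinary colorings, a forbidden subgraph saves a logarithmic factor. Johansson [14] proved that triangle-free graphs have chromatic number $O(\Delta/\log\Delta)$. Alon, Krivelevich, and Sudakov [1] conjectured the same for every forbidden subgraph, and this was proved in a recent preprint of OpenAI [20].

Chuet, Cohen, and Pirot [6] studied the acyclic version of this problem. Let $a(\Delta,F)$ be the maximum of $\chi_a(G)$ over graphs of maximum degree at most $\Delta$ with no subgraph isomorphic to $F$. They obtained polynomial savings for several families of bipartite graphs $F$. They also showed that the lower bound of [2] persists whenever $F$ is not bipartite or has average degree at least 8. For these $F$ the gap of $(\log\Delta)^{1/3}$ remained, even for $F=K_3$.

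In this paper, we determine the order of $a(\Delta,F)$ in all of these cases.

**Theorem 1.** *For every graph $F$, we have*
$$a(\Delta,F)=O_F\left(\frac{\Delta^{4/3}}{(\log\Delta)^{1/3}}\right).$$
*This is tight up to the constant factor whenever $F$ is not bipartite.*

The upper bound also holds for many graphs with large cliques. Write $K_{k\times 2}$ for the complete $k$-partite graph with parts of size two.

**Theorem 2.** *Fix $k\ge3$ and $\varepsilon>0$, and let $G$ have maximum degree at most $\Delta$. Suppose that either*

(a) *every vertex lies in at most $\Delta^{4k/3-\varepsilon}$ induced copies of $K_{k\times2}$, or*

(b) *every vertex lies in at most $\Delta^{11/6-\varepsilon}$ triangles.*

*Then $\chi_a(G)=O_{k,\varepsilon}(\Delta^{4/3}/(\log\Delta)^{1/3})$.*

We do not prove this bound for unrestricted graphs.

Our setup has parallels with the work of Crawford, Heath, Henderschedt, Schwieder, and Zerbib [7] on odd Ramsey numbers, which builds on [3, 15, 16]. They assemble a coloring from monochromatic *tiles* that occupy non-edges as well as edges. They treat the bad subgraphs as *conflicts* between tiles, and they color what is left from a reserve palette. We borrow the language of tiles and conflicts. Our tiles are vertex color classes, a tile occupies the non-edges inside it, and a 2-colored $K_{2,2}$ is a conflict between its two diagonals.

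Conflict-free matchings and sparse hypergraph colorings have given logarithmic savings before [4, 5], but their codegree conditions fail here. We therefore prove a new theorem for this setting. For $k\ge4$ its proof uses one lemma from [20]. Theorem 2(b) and the case $k=3$ of Theorem 2(a), which includes triangle-free graphs, do not depend on [20].

In Section 2, we state the new theorem and collect our tools. Theorems 1 and 2 are deduced from it in Section 3, and it is proved in Section 4. All logarithms are natural.

## 2 The Pair Conflict Theorem

The conflict-free matching method [8, 9, 16] encodes a coloring as a matching in a hypergraph of degree $d$. It requires that two edges of this hypergraph lie in at most $d^{2-\varepsilon}$ conflicts of size four. For acyclic coloring, an edge assigns a color to a vertex, and $d\approx\Delta^{4/3}$. Giving one color to two vertices with $\Delta^{2/3}$ common neighbors is part of about $d^2$ conflicts, so the requirement fails. We will instead treat such a pair of vertices as a single object.

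A *pair system* consists of a finite set $V$, partitioned into *groups*, and a graph $\Gamma$ whose vertices are certain 2-element subsets of groups. We call the vertices of $\Gamma$ *pairs*, its edges *conflicts*, and its isolated vertices *forbidden pairs*. If $yz$ is a conflict and $v\in y$, then $yz$ is a conflict *at* $v$, and $z$ is *opposite* to $v$. A (partial) coloring of $V$ is *valid* if no forbidden pair is monochromatic and no conflict consists of two monochromatic pairs.

We say that the system is *$(L,k,c)$-bounded* if the following hold for every $v\in V$:

- **(C1)** the conflicts at $v$ have their opposite pairs in distinct groups, none of which contains $v$;
- **(C2)** there are at most $cL^2\log L$ conflicts at $v$, and at most $cL$ forbidden pairs contain $v$;
- **(C3)** $\Gamma$ has maximum degree at most $L\log L$;
- **(C4)** $\Gamma$ is $K_k$-free.

**Theorem 3.** *For every $k\ge3$ there is $c\in(0,1)$ such that, for all sufficiently large integers $L$, every $(L,k,c)$-bounded pair system has a valid coloring with $11L$ colors.*

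The Lovász Local Lemma alone would give $O(L\sqrt{\log L})$ colors.

We use the symmetric local lemma and the following Chernoff bound: a sum $X$ of independent variables with values in $[0,b]$ satisfies $\Pr(X\ge t)\le2^{-t/b}$ for $t\ge6\,\mathbb EX$. We also need a variant of the local lemma in the spirit of [12, 13]. In it, each event $E$ is determined by a specified set of $|E|$ variables from an independent family.

**Lemma 4.** *Suppose that each of finitely many bad events $A$ satisfies $\mathbf 1_A\le\sum_E c_{A,E}\mathbf 1_E$ for some events $E$ and coefficients $c_{A,E}\ge0$. Define the cost of $A$ as $\sum_E c_{A,E}2^{|E|}\Pr(E)$. If the bad events involving any one variable have total cost at most $1/2$, then with positive probability no bad event occurs.*

*Proof.* For a set $\mathcal S$ of bad events, let $\overline{\mathcal S}$ be the event that none of them occurs. We show by induction on $|\mathcal S|$ that $\Pr(\overline{\mathcal S})>0$ and $\Pr(E\mid\overline{\mathcal S})\le2^{|E|}\Pr(E)$ for every $E$.

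By induction, if we condition on avoiding a proper subset of $\mathcal S$, then each bad event has probability at most its cost. In particular $\Pr(\overline{\mathcal S})>0$. Let $\mathcal S_0$ consist of the members of $\mathcal S$ that share no variable with $E$. Add the other members in $|E|$ batches, one for each variable of $E$. Each batch is avoided with conditional probability at least $1/2$, so $\Pr(\overline{\mathcal S})\ge2^{-|E|}\Pr(\overline{\mathcal S_0})$. Since $\Pr(E\cap\overline{\mathcal S})\le\Pr(E)\Pr(\overline{\mathcal S_0})$, the induction is complete. ∎

In the next lemma, $\|\cdot\|$ is the operator norm. Real random variables are the case $N=1$.

**Lemma 5.** *Let $X$ be a symmetric $N\times N$ matrix determined by finitely many independent inputs $\zeta_i$, each with a default value. Suppose that resetting $\zeta_i$ to its default always changes $X$, entry by entry, by at most $A_i(\zeta_i)$. Here $A_i(\zeta_i)$ is a symmetric nonnegative matrix with row sums at most $b$, and $\sum_i\mathbb EA_i$ has row sums at most $M$. Then, for $0<t\le M$,*
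$$\Pr(\|X-\mathbb EX\|\ge t)\le2N\exp\left(-\frac{t^2}{4bM}\right).$$

*Proof.* Let $Y_i$ be the change in $\mathbb E[X\mid\zeta_1,\dots,\zeta_i]$ when $\zeta_i$ is moved from its default to its actual value. Then $|Y_i|\le A_i$ entrywise. The $i$th difference of the Doob martingale is $Y_i-\mathbb E_{\zeta_i}Y_i$, which has norm at most $2b$. The predictable quadratic variation is dominated by $\sum_i\mathbb E_{\zeta_i}Y_i^2$. This matrix has absolute row sums, and hence norm, at most $bM$. The matrix Freedman inequality [22] bounds the probability by $2N\exp\big(-\frac{t^2/2}{bM+2bt/3}\big)$. ∎

Finally, we state the lemma from [20]. Let $h(x)=x\log x-x+1$, with $h(0)=1$. Let $H$ be a finite graph with positive vertex weights $\omega$, and let $\Lambda>0$. An *adjustment* consists of finitely many functions $\xi_i:V(H)\to[0,\infty)$ with rates $\alpha_i\ge0$, together with rates $\delta_y\ge0$ for $y\in V(H)$. The *support* of $\xi_i$ is $J_i=\{y:\xi_i(y)\ne1\}$, and functions with empty support are discarded. For an edge $yz$ and a vertex $y$, put
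$$r_H(y,z)=\omega\big(N_H(y)\cap N_H(z)\big)+\sum_i\alpha_i(\xi_i(y)-1)(\xi_i(z)-1)-\delta_y-\delta_z,$$
$$R_H(y)=\Lambda\delta_y+\sum_i\alpha_ih(\xi_i(y))+\sum_{z\in N_H(y)}\omega(z)\,r_H(y,z).$$

**Lemma 6** ([20]). *For every $k\ge3$ there is $B\ge1$ such that the following holds for all sufficiently large $\Lambda$, with $\kappa=\exp(B\log^2\Lambda)$. Suppose that $H$ is $K_k$-free and $\omega(N_H(y))\le\Lambda$ for all $y$. Suppose also that $V(H)$ is partitioned so that each vertex has at most one neighbor in each part. Then there is an adjustment such that*

1. *each $\xi_i$ is at most $\kappa$, and $J_i$ lies in a ball of radius $\kappa$ and has at most $\kappa$ vertices in each part;*
2. *$\delta_y+\sum_{i:\,y\in J_i}\alpha_i\le\kappa$ and $R_H(y)\le B\,\omega(N_H(y))$ for all $y$.*

For $k\ge4$, this is the local weight adjustment lemma of [20, Section 2]. We have divided its main inequality by $\omega(y)$ and replaced its other bounds by the common upper bound $\kappa$. For $k=3$, take no functions and $\delta=0$.

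## 3 Proof of Theorems 1 and 2

We first recall the lower bound, following [2, 6]. Take a random bipartite graph with sides of size $n$ and edge probability $q=(64\log n/n)^{1/4}$. A coloring with at most $n/2$ colors has at least $n/4$ disjoint monochromatic 2-sets on each side. It is therefore acyclic with probability at most $\exp(-q^4n^2/16)=n^{-4n}$. There are at most $n^{2n}$ such colorings, so with high probability $\chi_a>n/2$ and the maximum degree is at most $2qn$. Taking the largest $n$ with $2qn\le\Delta$ proves the tightness statement in Theorem 1.

For the upper bounds, let $\Delta$ be large and put $\tau=\Delta^{2/3}(\log\Delta)^{1/3}$. As in [2], we treat vertices with many common neighbors separately. Call a 2-set of vertices *special* if it has more than $\tau$ common neighbors, and *good* if it is neither special nor an edge. A copy of $K_{k\times2}$ is *good* if all its parts are good.

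**Lemma 7.** *Fix $k\ge3$ and $\varepsilon>0$. If $G$ has maximum degree at most $\Delta$ and every vertex lies in at most $\Delta^{4k/3-\varepsilon}$ good copies of $K_{k\times2}$, then $\chi_a(G)=O_{k,\varepsilon}(\Delta^2/\tau)$.*

Good copies are induced, so Lemma 7 gives Theorem 2(a). An $F$-free graph contains no $K_{k\times2}$ when $k\ge|V(F)|$, so Theorem 1 follows.

For Theorem 2(b), we count the good copies of $K_{3\times2}$ with parts $vv',aa',bb'$ through a fixed vertex $v$.

- If the edge $va$ lies in at most $\Delta^{5/6-\varepsilon/2}$ triangles, choose $a$, then $b,b'\in N(v)\cap N(a)$, and then $v',a'\in N(b)\cap N(b')$. This gives at most $\Delta\cdot\Delta^{5/3-\varepsilon}\tau^2$ copies.
- There are at most $2\Delta^{1-\varepsilon/2}$ other choices of $a$. For these, choose $a'\in N(v)$ and then $v',b,b'\in N(a)\cap N(a')$. This gives at most $2\Delta^{2-\varepsilon/2}\tau^3$ copies.

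The total is at most $\Delta^{4-\varepsilon/3}$, so Lemma 7 applies with $k=3$. It remains to prove the lemma.

### 3.1 The pair system $\Gamma$

Let $c$ be given by Theorem 3, and let $C$ be a sufficiently large constant. Put
$$\beta=\min\left\{\frac1{30},\frac{\varepsilon}{4k}\right\},\qquad L=\lceil\Delta^\beta\rceil,\qquad Q=\left\lceil\frac{C\Delta^2}{\tau L}\right\rceil\ge\Delta^{4/3-2\beta}.$$
Place each vertex of $G$ in one of $Q$ groups, uniformly and independently. This plays the role of the random sparsification in [8].

A *square* is a 4-cycle with two good diagonals. It is *realized* if each diagonal lies inside a group. Every realized square gives a conflict of $\Gamma$ between its diagonals. The forbidden pairs are the special 2-sets that lie inside a group.

Each vertex lies in at most $\Delta^2\tau$ squares and at most $\Delta^2/\tau$ special 2-sets. A 2-set is a diagonal of at most $\tau^2$ squares, and any three vertices lie in at most $\tau$ squares.

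### 3.2 Proving conditions (C1)–(C4)

**Claim 8.** *The groups can be chosen so that none of the following occurs.*

1. *An edge lies inside a group.*
2. *A tree on six vertices has each side of its bipartition inside a group.*
3. *Two realized squares share exactly three vertices.*
4. *A good copy of $K_{k\times2}$ has each part inside a group.*
5. *A vertex lies in more than $cL$ forbidden pairs.*
6. *The common neighborhood of a good 2-set contains more than $L\log L$ disjoint 2-sets, each inside a group.*
7. *A vertex $v$ lies in more than $cL^2\log L$ realized squares whose diagonals avoiding $v$ are disjoint.*

*Proof.* We apply Lemma 4. Each configuration in items 1–4 is a bad event involving $O(1)$ variables. Those containing a given vertex have total cost
$$O\left(\frac\Delta Q+\frac{\Delta^5}{Q^4}+\frac{\Delta^2\tau^2}{Q^3}+\frac{\Delta^{4k/3-\varepsilon}}{Q^k}\right)=o(1).$$

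For items 5–7, take one bad event for each vertex or good 2-set. Each variable is involved in $\Delta^{O(1)}$ of these events. Let $X_0$ be the threshold in the item, and let $s=\lceil\sqrt L\rceil$. If the event occurs, then at least $(X_0/2)^s$ ordered $s$-tuples of the objects being counted are present. The presence of one tuple depends on at most $4s$ variables.

The expected number of tuples present is at most $X_1^s$, where in the three items respectively
$$X_1=\frac{\Delta^2}{\tau Q}\le\frac LC,\qquad X_1=\frac{\tau^2}Q\le\frac{L\log\Delta}C,\qquad X_1=\frac{\Delta^2\tau}{Q^2}+\frac{s\tau^2}Q\le\frac{2L^2\log\Delta}{C^2}.$$
For the last bound, build the tuple one square at a time. The diagonal through $v$ is either new or one of at most $s$ earlier ones. Its other end is not adjacent to $v$, so it lies on none of the diagonals avoiding $v$.

Since $\log\Delta\le\beta^{-1}\log L$, we can choose $C$ so that $X_1\le X_0/64$. Each event then has cost at most $(32X_1/X_0)^s\le2^{-s}$, and Lemma 4 applies. ∎

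Fix such groups. By item 1, the two pairs of a conflict lie in different groups. Suppose two conflicts at $v$ had their opposite pairs in one group. The union of the two squares would be connected, lie in two groups, and have at least five vertices. This contradicts item 2 or item 3, so (C1) holds. In particular, the pairs opposite to $v$ are disjoint, so items 5–7 give (C2) and (C3). Item 4 gives (C4).

By Theorem 3, there is a valid coloring $\sigma$ with $11L$ colors. Color each vertex $v$ by its group together with $\sigma(v)$. This uses $11LQ=O(\Delta^2/\tau)$ colors. The coloring is proper by item 1, and it has no 2-colored cycle of length at least six by item 2.

The diagonals of a 2-colored 4-cycle would be non-adjacent, lie inside groups, and be monochromatic under $\sigma$. Then either one of them is a forbidden pair or the two form a conflict. Both are impossible, so the coloring is acyclic and Lemma 7 holds.

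## 4 Proof of Theorem 3

We color in rounds, and we guide the choices by weights on the pairs. The use of weights and entropy goes back to Johansson [14], and our three-term potential is modeled on that of [20]. The additional difficulty is that pairs cannot be selected one at a time, since a color class selects all the pairs inside it. We deal with this by keeping the matrix of weights pseudorandom.

Take $B$ and $\kappa$ from Lemma 6, with $\Lambda=\log L$. Then $\kappa=L^{o(1)}$. Put
$$\lambda=L^{0.001},\quad m=\lfloor L^{0.99}\rfloor,\quad\mu=\frac{\log\lambda}{200},\quad\theta=20(B+1),\quad c=\frac1{200000(\theta+1)}.$$
An event is *very likely* if it fails with probability at most $L^{O(1)}\exp(-L^{0.01})$.

From now on, $N(y)$ denotes the neighborhood of a pair $y$ in $\Gamma$. By (C1), the pairs in $N(y)$ lie in distinct groups, and distinct pairs through one vertex have disjoint neighborhoods. Let $P(v)$ be the set of vertices that form a pair with $v$. We measure distance in $V$ in the graph joining two vertices that lie in a common pair or conflict. This graph has maximum degree at most $L^3$.

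A *state* consists of a partial coloring with uncolored set $U$, a number $\ell>0$, a weight $w(y)\in[0,\lambda^2]$ for each pair $y$, and a set $\mathcal D$ of *dropped* pairs. A pair $y$ is *live* if $y\subseteq U$, $y\notin\mathcal D$, and $0<w(y)<\lambda$. Let $\hat w(y)=w(y)$ if $y$ is live, and $\hat w(y)=0$ otherwise.

Let $W$ be the symmetric matrix with $W(a,b)=w(ab)-1$ when $ab$ is a pair, and with all other entries zero. For $v\in U$, define
$$\Theta_v=\sum_{y:\ v\in y\subseteq U}\left(h(w(y))+\Lambda w(y)\mathbf 1[y\in\mathcal D]+\frac\theta\ell\,\hat w(y)\,\hat w(N(y))\right).$$
After $n$ rounds, the state will satisfy the following conditions:

- **(I1)** the partial coloring is valid, and no live pair is forbidden or in conflict with a monochromatic pair;
- **(I2)** $\Theta_v\le\mu\ell$ for every $v\in U$;
- **(I3)** for every $v\in V$, the principal submatrix $W[P(v)]$ has norm at most $nL^{0.9}$.

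**Lemma 9.** *Suppose a state satisfies (I1)–(I3), with $L/\log^2L\le\ell\le L$ and $n\le10L/m$. Then, using $m$ new colors, we can pass to a state satisfying (I1)–(I3) with $\ell-m/10$ and $n+1$ in place of $\ell$ and $n$.*

We first deduce Theorem 3. Start with $U=V$, $\ell=L$, and $w\equiv1$, with exactly the forbidden pairs dropped. Then $\Theta_v\le c(1+\theta)L\log L=\mu L$. Apply Lemma 9 until $\ell<L/\log^2L$. This takes at most $10L/m$ rounds and $10L$ colors.

Call a pair inside $U$ *safe* if it is live and has weight at least $1/2$. Every other pair inside $U$ contributes at least $h(1/2)>1/7$ to the potential of each of its vertices. By (I2), each $v\in U$ lies in at most $7\mu\ell=o(L)$ unsafe pairs inside $U$, and in at most $4\mu\ell^2=o(L^2)$ conflicts between safe pairs.

Apply Lemma 4 to a random coloring of $U$ with $L$ new colors. We obtain a coloring in which no unsafe pair is monochromatic and no two monochromatic safe pairs conflict. By (I1), the resulting coloring of $V$ is valid.

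The rest of the section proves Lemma 9. Put
$$p=\frac\lambda\ell,\qquad\eta=\frac m\ell\le\lambda^{-9},\qquad\rho=\frac{2\eta}\theta,\qquad T=\lceil\lambda^3\rceil,\qquad\omega(y)=\frac\theta\ell\,\hat w(y).$$
As long as some live pair $y$ has $\omega(N(y))>\Lambda$, we drop it. This increases no $\Theta_v$. We may therefore assume that $\omega(N(y))\le\Lambda$ for every live pair $y$.

### 4.1 The tiles

**Claim 10.** *There is a random set $S\subseteq U$, called a tile, with the following properties:*

- **(T1)** *$\Pr(v\in S)\ge0.9/\ell$ for every $v\in U$;*
- **(T2)** *$s_x:=\Pr(x\subseteq S)\le2\hat w(x)/\ell^2$ for every pair $x$;*
- **(T3)** *$S$ lies inside a random set that contains each vertex independently with probability at most $p$;*
- **(T4)** *$S$ is determined by independent variables attached to the vertices, and the event $v\in S$ depends only on those in the group of $v$ within distance $T+1$ of $v$.*

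*Proof.* All vertices in this proof lie in $U$. Set $p_0(a)=1/\ell$ for every $a$. Call $a$ *open* at time $t$ if $p_t(a)\le p$. Let $\hat p_t(a)=p_t(a)$ if $a$ is open, and $\hat p_t(a)=0$ otherwise.

For $t=0,\dots,T-1$, give each vertex $a$ an independent unit-rate Poisson process on $[0,p/T]$. Let $X_t(a)$ be its number of points in $[0,\hat p_t(a)/T]$. If $a$ is not open, set $p_{t+1}(a)=p_t(a)$. Otherwise, with $0^0=1$, set
$$p_{t+1}(a)=p_t(a)\prod_{u\in P(a)}w(au)^{X_t(u)}\exp\left(-\frac{\hat p_t(u)W(a,u)}T\right).$$

For a pair $ab$, let $\gamma_t(a,b)=\sum_u\hat p_t(u)W(a,u)W(b,u)$. Write $\mathbb E_t$ for expectation given the steps before $t$. A Poisson variable $X$ of mean $\nu$ satisfies $\mathbb Ez^X=e^{\nu(z-1)}$ and $\mathbb E[Xz^X]=\nu ze^{\nu(z-1)}$. Hence $p_t(a)$ is a martingale, $\hat p_t(a)$ is a supermartingale, and
$$\mathbb E_t[\hat p_{t+1}(a)\hat p_{t+1}(b)]\le\hat p_t(a)\hat p_t(b)\,e^{\gamma_t(a,b)/T},\tag{1}$$
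$$\mathbb E_t[X_t(a)\hat p_{t+1}(b)]\le\hat p_t(a)\hat p_t(b)\,w(ab)/T,\tag{2}$$
$$\mathbb E_t\,h(\ell p_{t+1}(a))=h(\ell p_t(a))+\frac\ell T\sum_{u\in P(a)}\hat p_t(a)\hat p_t(u)\,h(w(au)).\tag{3}$$

**Step 1: Few pairs are correlated.** Call $ab$ *hot* at time $t$ if $\gamma_t(a,b)>1/2$. Since $(x-1)^2\le2\max\{1,x\}h(x)$, condition (I2) gives $\sum_uW(a,u)^2\le2\lambda^2\mu\ell$. The vector $(\gamma_t(a,b))_{b\in P(a)}$ is the image of $(\hat p_t(u)W(a,u))_{u\in P(a)}$ under $W[P(a)\cap U]$. By (I3), this matrix has norm at most $L^{0.92}$. So in every outcome, the number of pairs through $a$ that are ever hot is at most
$$4T\cdot L^{1.84}\cdot p^2\cdot2\lambda^2\mu\ell\le L^{0.9}.\tag{4}$$
Let $I_t(ab)$ be the indicator that $ab$ is not hot at any time before $t$. By (1) and induction,
$$\mathbb E[I_t(ab)\,\hat p_t(a)\hat p_t(b)]\le e^{1/2}\ell^{-2}.\tag{5}$$

**Step 2: Defining $S$.** Call $a$ *activated* if $X_t(a)\ge1$ for some $t$, and let $t(a)$ be the first such time. A pair $ab$ of activated vertices *clashes* if

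(i) it is hot before time $\min\{t(a),t(b)\}$, or

(ii) $t(a)=t(b)$ and $w(ab)<1/2$, or

(iii) it is not live.

Let $S$ consist of the activated vertices that lie in no clashing pair. Properties (T3) and (T4) follow from the construction.

For $t<t'$, the supermartingale property together with (2) and (5) gives
$$\mathbb E[I_t(ab)X_t(a)X_{t'}(b)]\le e^{1/2}w(ab)/(T\ell)^2.$$
The probability that $a$ and $b$ are activated at the same time is at most $p^2/T\le1/(\lambda\ell^2)$. Summing over all times, we get
$$\Pr(a,b\text{ are activated and neither (i) nor (ii) holds})\le2w(ab)/\ell^2.\tag{6}$$
Together with (iii), this proves (T2).

**Step 3: Proving (T1).** By (3), (4), (5), and (I2),
$$\mathbb E\,h(\ell p_t(a))\le e^{1/2}\mu+\ell L^{0.9}p^2\lambda^3\le2\mu.$$
Since $h(x)\ge x(\log\lambda-1)$ for $x\ge\lambda$, it follows that $\mathbb E\hat p_t(a)\ge0.98/\ell$. Writing $X=\sum_tX_t(a)$, the vertex $a$ is activated with probability at least $\mathbb EX-\mathbb E\binom X2\ge0.98/\ell-p^2$.

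By (4), a clash of type (i) at $a$ has probability at most $L^{0.9}p^2=o(1/\ell)$. At most $7\mu\ell$ pairs through $a$ have weight below $1/2$, so a clash of type (ii) has probability at most $7\mu\ell p^2/T=o(1/\ell)$. By (I2), the pairs through $a$ that are not live have total weight at most $\mu\ell/(\log\lambda-1)\le\ell/100$. By (6), the remaining clashes have probability at most $0.02/\ell$. This proves (T1). ∎

### 4.2 The adjustment

Let $\Gamma_0$ be the subgraph of $\Gamma$ induced by the live pairs. When a pair becomes monochromatic, all its neighbors must lose their weight at once. If two of these neighbors conflict, their weights become positively correlated. Lemma 6 cancels this effect, but we need its supports to be small.

**Claim 11.** *There is an adjustment of $(\Gamma_0,\omega)$ such that the following hold for all $i$, $y$, and $v$:*

- **(A1)** *$\xi_i\le\kappa$, the support $J_i$ lies in a ball of $\Gamma$ of radius $\kappa$, $|J_i|\le L^{1.41}$, and at most $L^{0.7}$ pairs of $J_i$ contain $v$;*
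- **(A2)** *$\delta_y+\sum_{i:\,y\in J_i}\alpha_i\le\kappa$, and this sum is nonzero for at most $\lambda^5L$ pairs $y$ through $v$;*
- **(A3)** *$\sum_{y\ni v}\omega(y)R_{\Gamma_0}(y)\le B\sum_{y\ni v}\omega(y)\,\omega(N(y))+o(1)$, where both sums are over live pairs.*

*Proof.* Let $H_0$ be the subgraph of $\Gamma_0$ induced by the pairs of degree at least $L/\lambda^4$ in $\Gamma$. By (C2), at most $\lambda^5L$ of these pairs contain any one vertex.

**Step 1: A partition with few parts.** Place the pairs of $H_0$ independently and uniformly into $\lceil L^{1.2}\rceil$ cells. By (C3) and the Chernoff bound, the following are very likely for each pair $x$:

- at most $L^{0.81}$ neighbors of $x$ share a cell with another neighbor of $x$;
- the sum of $|N(x)\cap N(x')|$ over the other pairs $x'$ in the cell of $x$ is at most $L^{1.02}$.

For the first statement, reveal the neighbors in turn. Each lands in the cell of an earlier one with probability at most $L^{-0.2}\log L$. For the second, the terms are at most $L\log L$ and the mean is at most $L^{0.8}\log^2L$. Both events depend only on pairs within distance two of $x$ in $\Gamma$. By the local lemma, we can choose the cells so that both statements hold for all $x$.

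Following Lovász [18], split each cell into $\lceil L^{0.2}\rceil$ parts so as to minimize the total of $|N(x)\cap N(x')|$ over distinct $x,x'$ in a common part. Moving $x$ cannot lower this total, so the sum over the other pairs $x'$ in the part of $x$ is at most $L^{0.82}$.

Delete every edge $xy$ of $H_0$ for which $x$ has a second neighbor in the part of $y$, or $y$ has a second neighbor in the part of $x$. Each pair loses at most $2L^{0.82}$ edges. Apply Lemma 6 to the resulting graph $H$, and set $\xi_i=1$ and $\delta=0$ outside $H$. Then (A2) holds. There are at most $2L^{1.4}$ parts, so $|J_i|\le L^{1.41}$.

**Step 2: Trimming the supports.** Fix $i$. Call a vertex *crowded* if it lies in more than $L^{0.7}$ pairs of $J_i$. There are at most $2L^{0.71}$ crowded vertices. Simultaneously reset $\xi_i$ to 1 on every pair that contains a crowded vertex and has fewer than $L^{0.75}$ neighbors in $J_i$.

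Pairs through one vertex have disjoint neighborhoods, so at most $L^{1.41-0.75}$ pairs remain at a crowded vertex. This gives (A1).

For each $y$, trimming changes $(\xi_i(y)-1)(\xi_i(z)-1)$ for at most $L^{0.75}$ neighbors $z$. This is clear if $y$ is reset. Otherwise each such $z$ contains a crowded vertex, and the neighbors of $y$ are disjoint.

**Step 3: Proving (A3).** For $y\in V(H)$, we compare $R_{\Gamma_0}(y)$ after trimming with $R_H(y)$ before trimming. For $y\notin V(H)$, we compare it with zero. The terms involving $h$ or $\delta$ do not increase. Recall that $\omega\le\theta p$. The deleted edges and the trimming change the terms involving $(\xi_i(y)-1)(\xi_i(z)-1)$. Their total effect on the left side of (A3) is at most
$$\lambda^5L\cdot3L^{0.82}\kappa^3(\theta p)^2=o(1).$$

It remains to account for triangles $yzx$ of $\Gamma_0$ with $v\in y$ that are not triangles of $H$. After exchanging $z$ and $x$ if necessary, either $y$ or $z$ has degree below $L/\lambda^4$, or one of $yx$ and $zx$ was deleted. So each conflict $yz$ at $v$ accounts for $O(L/\lambda^4)$ such triangles. Their total contribution is $O(L^3\lambda^{-4}\log L)\cdot(\theta p)^3=o(1)$. ∎

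### 4.3 The random round

Take independent tiles $S_1,\dots,S_m$. A pair is *hit* if one of its neighbors lies inside some $S_j$. A vertex $v$ is *eligible* for $j$ if $v\in S_j$ and no pair $x$ with $v\in x\subseteq S_j$ is hit. Give $v$ the $j$th new color for the least $j$ for which it is eligible, if there is one. Let $U'$ be the set of vertices that remain uncolored, and let $\ell'=\ell-m/10=(1-\eta/10)\ell$.

Independently, toss a coin for each function $\xi_i$, with heads probability $\rho\alpha_i$. Also toss a coin for each live pair $y$, with heads probability $\rho\delta_y$. Pairs that are not live keep their weights. A live pair whose coin shows heads is dropped and keeps its weight.

The weight of every other live pair $y$ is multiplied by the following factors, in a fixed order, stopping as soon as it becomes at least $\lambda$:

- for each $j\le m$ and $x\in N(y)$, the factor $\mathbf 1[x\not\subseteq S_j]/(1-s_x)$;
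- for each $i$, the factor $\xi_i(y)$ on heads, and $(1-\rho\alpha_i\xi_i(y))/(1-\rho\alpha_i)$ on tails.

Denote the new weights by $w'$ and the new dropped set by $\mathcal D'$. The factors lie in $[0,\lambda]$ and have mean one. For fixed $y$ they are independent, by (C1) and (T4). Hence $w'(y)\le\lambda^2$ and $\mathbb Ew'(y)=w(y)$.

Condition (I1) is always preserved. Indeed, a newly monochromatic pair was live and is not hit, and no pair that is hit is live after the round.

The *inputs* of the round are the coins and the sets $S_j\cap Y$, where $Y$ is a group. They are independent, and their defaults are tails and the empty set. A set input *touches* the pairs it hits. A coin showing heads *touches* its pair, or the support of its function. Resetting an input affects $w'$ and $\mathcal D'$ only on the pairs that it touches.

By (C1)–(C3), (T3), (A1), and (A2), we have the following:

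- **(P1)** an input touches at most $L^{0.7}$ pairs through a given vertex;
- **(P2)** the expected total number of touches on the pairs through a given vertex is at most $mp^2L^2\log L+\rho\kappa\lambda^5L\le L$;
- **(P3)** the expected number of inputs touching a given pair is at most $mp^2L\log L+\rho\kappa\le1$.

We always apply Lemma 5 with $b=L^{0.71}$, $M=L^{1.02}$, and $t=L^{0.9}$. A deviation of less than $L^{0.9}$ is then very likely.

Twice, the bound $b$ will only be very likely to hold for all inputs. In those cases we apply the lemma after resetting every offending input to its default. Our random variables are bounded by $L^{O(1)}$, so this changes their means by $o(1)$, and a deviation of less than $2L^{0.9}$ is very likely.

#### 4.3.1 Proving condition (I3)

The change in $W[P(v)]$ has mean zero. For each input, let $A_i$ be $\lambda^2$ times the adjacency matrix of the pairs inside $P(v)$ that it touches. By (P1) and (P2), Lemma 5 applies. So it is very likely that the change has norm at most $L^{0.9}$, in which case (I3) is preserved at $v$.

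#### 4.3.2 Proving condition (I2)

Fix $v\in U$, and let $Y$ be its group. Consider the modified outcome in which every $S_j\cap Y$ is replaced by the empty set. For a pair $x$ that is live before the round, let $\tilde w(x)$ be its new weight in this outcome, provided that $x$ is not dropped and this weight is below $\lambda$. In all other cases let $\tilde w(x)=0$.

For $u\in P(v)\cap U$ and $y=vu$, define
$$g(u)=h(w'(y))+\Lambda w'(y)\mathbf 1[y\in\mathcal D']+\frac\theta\ell\,\tilde w(y)\,\tilde w(N(y)),$$
and let $Z=\sum_ug(u)$. Then $0\le g(u)\le\lambda^4$, and $g$ does not depend on the sets $S_j\cap Y$. The modification affects only pairs that are hit, and these are not live after the true round. So if $v\in U'$, its new potential satisfies
$$\Theta'_v\le\frac\ell{\ell'}\sum_{u\in P(v)\cap U'}g(u).\tag{7}$$

**Claim 12.** *$\mathbb EZ\le(1+\eta/10+o(\eta))\mu\ell$.*

*Proof.* Pairs that are not live contribute the same amount to $Z$ as to $\Theta_v$. Let $y\ni v$ be live. Since $h$ is convex, dropping $y$ or stopping the product early cannot increase $\mathbb Eh(w'(y))$. Thus $\mathbb Eh(w'(y))\le h(w(y))+w(y)\sum_\phi\mathbb Eh(\phi)$, where $\phi$ runs over the factors of $y$.

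A tile factor has $\mathbb Eh(\phi)=-\log(1-s_x)$, and (T2) gives $ms_x\le\rho\,\omega(x)$. Since $h(x)\le(x-1)^2$, the factor of $\xi_i$ has $\mathbb Eh(\phi)\le\rho\alpha_ih(\xi_i(y))+O(\rho^2\alpha_i^2\kappa^2)$. Therefore
$$\mathbb Eh(w'(y))\le h(w(y))+\rho\,w(y)\Big((1+o(1))\,\omega(N(y))+\sum_i\alpha_ih(\xi_i(y))\Big)+O(\lambda\rho^2\kappa^4).$$
By (A2), the last term arises for at most $\lambda^5L$ pairs $y$, so its total is $o(\eta\ell)$. The second term of $g$ has expectation $\rho\delta_y\Lambda w(y)$.

Now let $z\in N(y)$ be live. The product $\tilde w(y)\tilde w(z)$ is zero if either pair is dropped. Otherwise it is at most $w(y)w(z)$ times the product of all the factors of $y$ and $z$ in the modified outcome. The expectation splits over the inputs as follows.

- The coins of $y$ and $z$ contribute $(1-\rho\delta_y)(1-\rho\delta_z)$.
- The coin of $\xi_i$ contributes $1+\frac{\rho\alpha_i}{1-\rho\alpha_i}(\xi_i(y)-1)(\xi_i(z)-1)$.
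- For each $j$, a group containing a common neighbor $x$ of $y$ and $z$ contributes $1/(1-s_x)$.
- For each $j$, a group containing distinct pairs $x\in N(y)$ and $x'\in N(z)$ contributes at most $1+2p^3$, since $\Pr(x\cup x'\subseteq S_j)\le p^3$.
- For each $j$, the emptied group $Y$ contributes $1/(1-s_y)\le1+2p^2$.

All other inputs contribute 1. Each of $mp^3L\log L$, $mp^2$, and $\rho^2\kappa^{O(1)}$ is $o(\eta)$. It follows that
$$\mathbb E[\tilde w(y)\tilde w(z)]\le w(y)w(z)\big(1+\rho\,r_{\Gamma_0}(y,z)+o(\eta)\big).$$
Adding these estimates over the live pairs $y\ni v$ gives
$$\mathbb EZ\le\Theta_v+\rho\sum_{y\ni v}w(y)\big(\omega(N(y))+R_{\Gamma_0}(y)\big)+o(\eta\mu\ell).$$
By (A3), the sum is at most $(B+1)\Theta_v+o(\ell)$. Since $\rho(B+1)=\eta/10$, the claim follows from (I2). ∎

**Claim 13.** *It is very likely that $Z\le\mathbb EZ+2L^{0.9}$.*

*Proof.* We first show that, very likely, no input touches more than $L^{1.7}$ pairs opposite to $v$. For coins this follows from (A1).

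Fix $j$ and a group $Y'$. For $a\in Y'$, let $d(a)$ count the pairs opposite to $v$ that have a neighbor containing $a$. Each pair has at most one neighbor in $Y'$, so $\sum_ad(a)\le2L^2\log L$.

By (T3) and the Chernoff bound, the vertices $a\in S_j\cap Y'$ with $d(a)\le L^{1.6}$ very likely have $\sum d(a)\le L^{1.65}$. At most $L^{0.41}$ vertices of $Y'$ have $d(a)>L^{1.6}$, and very likely at most $L^{0.1}$ of them lie in $S_j$. By (C3), the pairs formed by these vertices hit at most $L^{1.2}\log L$ pairs. Only $L^{O(1)}$ choices of $(j,Y')$ are relevant, so the assertion follows.

Resetting an input changes $Z$ by at most $\lambda^4$ for each touched pair through $v$, and by at most $\theta\lambda^2/\ell$ for each touched pair opposite to $v$. By (P1) and the assertion above, the total change is very likely at most $L^{0.71}$ for every input. By (P2) and (P3), the expected sum of these bounds over all inputs is at most
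$$\lambda^4L+\theta\lambda^2L^2\log L/\ell\le L^{1.02}.$$
Now apply Lemma 5. ∎

**Claim 14.** *It is very likely that $\sum_{u\in P(v)\cap U'}g(u)\le(1-0.7\eta)Z+2L^{0.9}$.*

*Proof.* Let $u\in P(v)$. The events $z\subseteq S_j$, for $j\le m$ and $z$ opposite to $u$, are independent. The expected number that occur is at most $mp^2L^2\log L\le\lambda^3m/6$. So it is very likely that every $u\in P(v)$ lies in at most $\lambda^3m$ pairs that are hit. By Claims 12 and 13, it is also very likely that $Z\le2\mu\ell$.

Condition on all inputs other than the sets $S_j\cap Y$, and assume that both of these events hold. This fixes $g$, and it fixes which pairs in $Y$ are hit. By (T1) and (T3), each $u\in P(v)\cap U$ is eligible for $j$ with probability at least
$$0.9/\ell-\lambda^3mp^2\ge0.8/\ell,$$
independently for different $j$. Hence $\Pr(u\in U')\le(1-0.8/\ell)^m\le1-0.7\eta$.

Resetting $S_j\cap Y$ changes the sum in the claim by at most $\sum_{u\in S_j\cap P(v)}g(u)$. This quantity has mean at most $pZ\le\lambda^2$. By (T3) and the Chernoff bound, it is very likely at most $L^{0.7}$. Lemma 5 completes the proof. ∎

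Since $L^{0.9}=o(\eta\mu\ell)$, inequality (7) and Claims 12–14 show that, very likely, either $v\notin U'$ or
$$\Theta'_v\le\frac{(1-0.7\eta)(1+\eta/10+o(\eta))}{1-\eta/10}\,\mu\ell\le\mu\ell'.$$

For $v\in V$, let $E_v$ be the event that (I2) or (I3) fails at $v$ after the round. We have shown that $\Pr(E_v)\le L^{O(1)}\exp(-L^{0.01})$. By (T4) and (A1), the event $E_v$ shares underlying variables only with events $E_u$ for which $u$ is within distance $O(T+\kappa)$ of $v$. There are $L^{O(T+\kappa)}\le\exp(L^{0.004})$ such vertices. By the local lemma, some outcome of the round avoids every $E_v$. This proves Lemma 9, and with it Theorem 3.
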